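# A short proof of the Belomestny–Goldenshluger deconvolution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belomestny and Goldenshluger showed that periodic zeros of the noise characteristic function do not slow down density deconvolution when the unknown density has enough moments. We give a short proof of their general upper bound. A logarithmic derivative controls the coefficients of the deconvolution kernel, and one Cauchy–Schwarz inequality then bounds both the pointwise and the integrated variance. The proof needs weaker hypotheses. For the $L^2$ risk it lowers the required moment order from $2\nu+1$ to $2\nu-1$, which cannot be improved in general, and it removes a Fourier condition on the density. We also correct the treatment of the truncated kernel.

## 1. Introduction

We observe independent copies $Y_1,\dots,Y_n$ of $Y=X+\epsilon$. The variables $X$ and $\epsilon$ are independent, the law of $\epsilon$ is known, and we want to estimate the density $f$ of $X$. If $f$ has smoothness $\alpha$, and the characteristic function of $\epsilon$ has no zeros and decays like $|\omega|^{-\gamma}$, the minimax rate is $n^{-\alpha/(2\alpha+2\gamma+1)}$ [Fa]. We call this the *standard rate*.

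**Known results.** Zeros can make the rate slower [HM]. The standard rate survives when the support of $f$ is bounded on the left, for uniform noise [GJ] and for Fourier-oscillating noise [DM]. For uniform noise and the $L^2$ risk, two moments of $f$ suffice [FKS].

The general result is Theorem 1 of Belomestny and Goldenshluger [BG]. It gives the standard rate when $f$ has $p$ moments and satisfies a Fourier condition (F). The required $p$ depends on an exponent $\nu$ determined by the zeros. For convolution powers of a uniform law, sharper results are proved in [BG, Theorem 2] and [GK], using the disjoint supports of the terms of an explicit kernel.

The only proof of the general theorem that I know is the original one. It splits the variance into three terms and writes the covariances as double Fourier integrals. It then integrates by parts repeatedly in both variables and estimates the result with Faà di Bruno's formula.

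**What is new.** We keep the construction of [BG] and the idea of its bias computation. We replace the variance analysis by one inequality between nonnegative functions, (9) below, so that no covariances arise. This one argument covers both risks, as well as the uniform convolutions treated separately in [BG]. It gives the following conditions.

| Risk | [BG, Theorem 1] | This paper |
|---|---|---|
| Pointwise | $p\ge2\nu$ and (F) | the same |
| Pointwise, if $\gamma>1$ or the noise density is bounded with compact support | $p\ge2\nu$ and (F) | $p\ge2\nu-2$ |
| $L^2$ | $p\ge2\nu+1$ and (F) | $p\ge2\nu-1$ |

Two points in [BG] also need repair. All references to that paper concern its arXiv version.

1. The original proof needs an *integer* between $\nu$ and $p/2$. For uniform noise it therefore reaches only $p\ge4$, whereas the pointwise statement allows $p>2$. Our proof covers the whole stated range.
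2. The paper defines one truncation of a series and computes the bias for another, taking them to be equal. We treat both. For the second, the theorem holds with the printed tuning parameters. For the first, it holds with a larger cut-off, and Section 4 shows that it is false with the printed one.

## 2. The theorem

Write $\langle t\rangle=1+|t|$, so that $\langle s+t\rangle\le\langle s\rangle\langle t\rangle$. Write $\hat u(\omega)=\int e^{-i\omega t}u(t)\,dt$, and similarly for finite measures.

Constants in $\lesssim$ may depend on the noise law and its factorization, on the kernel $K$, and on fixed exponents such as $\alpha,p,\nu$. They never depend on $n,h,N,x,f,A,B$.

### The noise

Consider the complex atomic measures on $[0,\infty)$ that have finitely many atoms in each bounded interval. They form a commutative ring under convolution, which we write as a product, with $1=\delta_0$.

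For $k=1,\dots,q$, fix $a_k>0$, $|\lambda_k|=1$ and integers $m_k\ge0$. Put

$$
e_k=\lambda_k^{-1}\delta_{a_k},\qquad 
\Delta=\prod_k(1-e_k)^{m_k},\qquad
\mu=\Delta^{-1}=\prod_k\Big(\sum_{j\ge0}e_k^j\Big)^{m_k}=\sum_\ell c_\ell\,\delta_\ell .
$$

We make two assumptions.

**(E)** The noise has moments of all orders, and $\phi(\omega)=\mathbb Ee^{i\omega\epsilon}$ satisfies $\phi\Psi=\hat\Delta$ for a smooth function $\Psi$. For some $\gamma\ge0$,

$$
\Psi^{(j)}(\omega)=O(\langle\omega\rangle^\gamma)\ \text{ for each }j\ge0,\qquad 
\liminf_{|\omega|\to\infty}|\omega|^{-\gamma}|\Psi(\omega)|>0 .
$$

**(Z)** For some $\nu\ge1$, we have $\sum_{\ell\le t}|c_\ell|=O(\langle t\rangle^\nu)$.

Condition (Z) always holds with $\nu=\max(1,\sum_k m_k)$, because each geometric series has total variation $O(\langle t\rangle)$ on $[0,t]$.

### The densities

Let $\alpha>0$, and let $r$ be the largest integer strictly below $\alpha$. The class $\mathcal H_\alpha(A)$ consists of the $r$ times differentiable densities with

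$$
\|f^{(r)}(\cdot+t)-f^{(r)}\|_\infty\le A|t|^{\alpha-r}\qquad(t\in\mathbb R).
$$

The class $\mathcal S_\alpha(A)$ is defined in the same way with the $L^2$ norm.

For $p>0$, write $f\in\mathcal M_p(B)$ if $\mathbb E|X|^v\le B$ for all $0<v\le p$. Letting $v\downarrow0$ shows that $B\ge1$, so $\mathbb E\langle X\rangle^p\lesssim B$. The Fourier condition of [BG] is

$$
\int\frac{|\hat f^{(j)}(\omega)|}{1+|\omega|^\gamma}\,d\omega\le B\qquad\text{for all integers }0\le j\le p. \tag{F}
$$

### The estimator

Let $K\in C^\infty(\mathbb R)$ be supported in $[-1,1]$, with $\int K=1$ and $\int t^jK(t)\,dt=0$ for $1\le j\le r$. Put $K_h=h^{-1}K(\cdot/h)$, and define a Schwartz function $R$ by

$$\hat R(\omega)=\hat K(h\omega)\Psi(\omega).$$

For an integer $N\ge1$, let $\mu_N$ be either of the following truncations of $\mu$. Each comes with an exponent $\beta$.

- **Product:** $\mu_N=\prod_k(1+e_k+\dots+e_k^N)^{m_k}=\mu\prod_k(1-e_k^{N+1})^{m_k}$, with $\beta=0$.
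- **Restriction:** $\mu_N$ is $\mu$ restricted to $\{\sum_k a_kj_k: j_k\in\{0,\dots,N\}\}$, with $\beta=\nu-1$.

For $x\ge0$, set

$$
\tilde f(x)=\frac1n\sum_{i=1}^nL(Y_i-x),\qquad L(t)=\int R(t-\ell)\,\mu_N(d\ell).
$$

For $x<0$, replace $L$ by

$$
L_-(t)=\kappa\int R(t+\theta+\ell)\,\overline{\mu_N}(d\ell),\qquad 
\kappa=\prod_k(-\lambda_k)^{m_k},\quad \theta=\sum_km_ka_k .
$$

**Theorem.** *Assume* (E) *and* (Z). *Let $n\ge B/A^2$, and put*

$$
h=\Big(\frac{B}{A^2n}\Big)^{\frac1{2\alpha+2\gamma+1}},\qquad 
Q=\frac{B}{Ah^{\alpha+1}}=\big(A^{1-2\gamma}B^{2\gamma+\alpha}n^{\alpha+1}\big)^{\frac1{2\alpha+2\gamma+1}} .
$$

**(a)** *Let $f\in\mathcal H_\alpha(A)\cap\mathcal M_p(B)$ and $N^{p-\beta}\ge Q$. Suppose that either*

- (i) *$p\ge2\nu$ and* (F) *holds, or*
- (ii) *$p\ge2\nu-2$ and $\epsilon$ has a density $g$ with $g(y)\lesssim\langle y\rangle^{-2\nu}$.*

*Then*

$$
\sup_x\big(\mathbb E|\tilde f(x)-f(x)|^2\big)^{1/2}\lesssim Ah^\alpha
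=A^{\frac{2\gamma+1}{2\alpha+2\gamma+1}}\Big(\frac Bn\Big)^{\frac\alpha{2\alpha+2\gamma+1}} .
$$

**(b)** *Let $f\in\mathcal S_\alpha(A)\cap\mathcal M_p(B)$ with $p\ge2\nu-1$, and let $N^{p-\beta-1/2}\ge Q$. Then*

$$
\big(\mathbb E\|\tilde f-f\|_2^2\big)^{1/2}\lesssim Ah^\alpha .
$$

### Relation to Theorem 1 of [BG]

Assumptions 1 and 2 of [BG] imply (E), with $\Psi(\omega)$ equal to their $\widehat\psi(-i\omega)$. Their zero set sequences are $\mathcal C_\ell^+=c_\ell$ and $\mathcal C_\ell^-=\kappa\bar c_\ell$. Their Assumption 3 says that $\sum_{\ell>0}|c_\ell|\ell^{-\nu}<\infty$ for some $\nu>1$, which implies (Z) with the same $\nu$. Their conditions on $K$ and $f$ imply ours.

For $\beta=0$, our bandwidth, our two conditions on $N$ and our risk bounds are exactly theirs, including the dependence on $A$ and $B$. So (a)(i) and (b) contain their theorem, subject to the necessary correction of the truncation explained in Section 4.

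The shift $\theta$ in $L_-$ appears in their Lemma 2(b). Its omission from their later display of the truncated kernel is a misprint: without it, one would estimate $f(x+\theta)$.

## 3. Proof

Note that $h\le1$. It suffices to bound the risks on $x\ge0$. Indeed, the reflected noise $-\epsilon$ satisfies (E) and (Z), with $\bar\lambda_k$ in place of $\lambda_k$ and $\kappa e^{-i\theta\omega}\Psi(-\omega)$ in place of $\Psi$. With the kernel $K(-\cdot)$, the function $L$ for the reflected model is $L_-(-\cdot)$. All hypotheses on $f$ and $g$ are invariant under reflection.

### Step 1. The coefficients

We first pass from the cumulative bound (Z) to a bound on unit intervals:

$$
|\mu|([t,t+1])\lesssim\langle t_+\rangle^{\nu-1}\qquad(t\in\mathbb R), \tag{1}
$$

where $t_+=\max(t,0)$.

The map $D$ defined by $(D\xi)(d\ell)=\ell\,\xi(d\ell)$ obeys the product rule for convolution, and $De_k=a_ke_k$. Applying it to $\mu=\prod_k(1-e_k)^{-m_k}$ gives

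$$
D\mu=\mu\eta,\qquad \eta=\sum_km_ka_k\sum_{j\ge1}e_k^j .
$$

The measure $|\eta|$ gives mass at most $\sum_km_k(a_k+1)$ to any unit interval. Hence, for $t\ge1$,

$$
t\,|\mu|([t,t+1])\le|\mu\eta|([t,t+1])\lesssim|\mu|([0,t+1])\lesssim t^\nu .
$$

This proves (1), since the case $t<1$ is trivial.

The bound (1) is preserved by restrictions, right shifts and bounded finite linear combinations. So it holds for both truncations $\mu_N$, uniformly in $N$.

Let $\tau=\Delta\mu_N-1=\Delta(\mu_N-\mu)$ and $a=\min_ka_k$. Both truncations agree with $\mu$ on $[0,aN]$. We obtain

$$
|\tau|([0,aN])=0,\qquad |\tau|([t,t+1])\lesssim\langle t_+\rangle^\beta . \tag{2}
$$

For the restriction, the second bound follows from (1). For the product, it holds because $\tau=\prod_k(1-e_k^{N+1})^{m_k}-1$ has total variation at most $2^{m_1+\dots+m_q}$.

### Step 2. Two Fourier estimates

Since $\hat K$ is a Schwartz function and $h\le1$, Leibniz's rule gives, for each $j\ge0$,

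$$
|\hat R^{(j)}(\omega)|\lesssim\langle\omega\rangle^\gamma\langle h\omega\rangle^{-\gamma-1}\le h^{-\gamma}\langle h\omega\rangle^{-1}.
$$

By Plancherel's theorem, $\int t^{2j}|R(t)|^2dt\lesssim h^{-2\gamma-1}$. Therefore

$$
\int\langle t\rangle^{v}|R(t)|^2\,dt\lesssim h^{-2\gamma-1}\qquad\text{for each fixed }v\ge0. \tag{3}
$$

The second estimate is needed only for (a)(i). All derivatives of $\phi$ and $\hat\Delta$ are bounded, and

$$
\Psi\phi^{(j)}=\hat\Delta^{(j)}-\sum_{l=1}^j\binom jl\Psi^{(l)}\phi^{(j-l)} .
$$

Induction on $j$ gives $|\phi^{(j)}(\omega)|\lesssim\langle\omega\rangle^{-\gamma}$: the induction hypothesis makes the right side bounded, and we divide by $\Psi$ for large $|\omega|$.

Let $s$ be the integer part of $p$. The density $f_Y$ of $Y$ has transform $\hat f(\omega)\phi(-\omega)$. Thus (F) and Leibniz's rule give $\|\hat f_Y^{(j)}\|_1\lesssim B$ for $0\le j\le s$. Fourier inversion for $j=0$ and $j=s$ shows that, under (F),

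$$
f_Y(y)\lesssim B\langle y\rangle^{-s}. \tag{4}
$$

### Step 3. The bias

The continuous integrable function $t\mapsto\mathbb ER(t+\epsilon)$ has transform $\hat R\phi=\hat K_h\hat\Delta$, so it equals $\Delta*K_h$. Hence $\mathbb EL(t+\epsilon)=K_h(t)+(\tau*K_h)(t)$. Conditioning on $X$ gives

$$
\mathbb E\tilde f(x)=f_h(x)+T(x), \tag{5}
$$

where

$$
f_h(x)=\mathbb EK_h(X-x),\qquad T(x)=\mathbb E\int K_h(X-x-\ell)\,\tau(d\ell).
$$

The difference $f_h-f$ is the bias of an ordinary kernel density estimator. Taylor's formula gives the textbook bounds [T, Propositions 1.2 and 1.5]

$$
\|f_h-f\|_\infty\lesssim Ah^\alpha\ \text{ on }\mathcal H_\alpha(A),\qquad
\|f_h-f\|_2\lesssim Ah^\alpha\ \text{ on }\mathcal S_\alpha(A). \tag{6}
$$

Only atoms with $|X-x-\ell|\le1$ contribute to $T(x)$. In every case of the theorem $p\ge\beta$, so (2) gives, for $x\ge0$,

$$
|T(x)|\lesssim h^{-1}\,\mathbb E\big[\langle X\rangle^\beta\,\mathbf 1\{\langle X\rangle\ge x+aN\}\big]
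\lesssim Bh^{-1}(x+N)^{\beta-p}.
$$

In (b) we have $p-\beta\ge1$, so this bound is square integrable. The conditions on $N$ and the identity $B/(hQ)=Ah^\alpha$ now give

$$
\sup_{x\ge0}|T(x)|\lesssim Ah^\alpha\ \text{ in (a)},\qquad 
\|T\|_{L^2[0,\infty)}\lesssim Ah^\alpha\ \text{ in (b)}. \tag{7}
$$

### Step 4. The variance

Put $b=2\nu-2$ and $\sigma(d\ell)=\langle\ell\rangle^{1-\nu}|\mu_N|(d\ell)$. By Step 1, $\sigma$ gives uniformly bounded mass to unit intervals. Summing over such intervals gives, uniformly in $y\in\mathbb R$,

$$
\int\langle y+\ell\rangle^{-v}\sigma(d\ell)\lesssim1\quad(v>1),\qquad
\int_{\ell\le y}\langle\ell\rangle^b\sigma(d\ell)\lesssim\langle y\rangle^{b+1}. \tag{8}
$$

By the Cauchy–Schwarz inequality,

$$
|L(y)|^2\le\int\langle y-\ell\rangle^{-2}\sigma(d\ell)\cdot
\int\langle\ell\rangle^b\langle y-\ell\rangle^2|R(y-\ell)|^2\sigma(d\ell). \tag{9}
$$

The first factor is bounded, by (8). Put $y=Y-x$ and take expectations:

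$$
\mathbb E|L(Y-x)|^2\lesssim\int\langle t\rangle^2|R(t)|^2\,W(x,t)\,dt, \tag{10}
$$

where

$$
W(x,t)=\int\langle\ell\rangle^bf_Y(x+t+\ell)\,\sigma(d\ell).
$$

It remains to bound $W$ using (8). Since $x,\ell\ge0$, we have $\langle\ell\rangle\le\langle x+\ell\rangle\le\langle t\rangle\langle x+t+\ell\rangle$.

*Case (a)(i).* Here $s>p-1\ge b+1$, so (4) gives

$$
W(x,t)\lesssim B\langle t\rangle^b\int\langle x+t+\ell\rangle^{b-s}\sigma(d\ell)\lesssim B\langle t\rangle^b .
$$

*Case (a)(ii).* Here $f_Y(y)=\mathbb Eg(y-X)$, so $\langle y\rangle^bf_Y(y)\lesssim\mathbb E[\langle X\rangle^b\langle y-X\rangle^{-2}]$. Since $p\ge b$,

$$
W(x,t)\lesssim\langle t\rangle^b\,\mathbb E\Big[\langle X\rangle^b\int\langle x+t+\ell-X\rangle^{-2}\sigma(d\ell)\Big]\lesssim B\langle t\rangle^b .
$$

*Case (b).* We have $\int_0^\infty f_Y(x+t+\ell)\,dx=\mathbb P(\ell\le Y-t)$ and $\langle Y-t\rangle\le\langle X\rangle\langle\epsilon\rangle\langle t\rangle$. Since $p\ge b+1$,

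$$
\int_0^\infty W(x,t)\,dx=\mathbb E\int_{\ell\le Y-t}\langle\ell\rangle^b\sigma(d\ell)
\lesssim\mathbb E\langle Y-t\rangle^{b+1}\lesssim B\langle t\rangle^{b+1}.
$$

Now $\operatorname{Var}\tilde f(x)\le n^{-1}\mathbb E|L(Y-x)|^2$. By (10) and (3), the variance in (a), and its integral over $[0,\infty)$ in (b), are at most a constant times

$$
\frac{B}{nh^{2\gamma+1}}=A^2h^{2\alpha}.
$$

Together with (5)–(7), this proves the theorem. ∎

## 4. Complements

Nothing in this section is used in the proof above.

### The noise condition in (a)(ii)

The condition holds for every bounded, compactly supported density. It also holds whenever $\gamma>1$. In that case Step 2 shows that every $\phi^{(j)}$ is integrable, so $\epsilon$ has a density $g$ with $y^jg(y)$ bounded for every $j\ge0$.

### Sharpness

Let $\epsilon$ be a sum of $m$ independent copies of a centred uniform variable. Then $\gamma=m$, and (Z) holds with $\nu=m$. The theorem gives the standard pointwise rate for positive $p\ge2m-2$, and the standard $L^2$ rate for $p\ge2m-1$.

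These are the moment conditions of [BG, Theorem 2], except that the $L^2$ condition there is $p>2m-1$. According to [BG, Theorem 4], no estimator attains the standard rate for this noise when $0<p<2m-2$ (pointwise) or $0<p<2m-1$ (in $L^2$).

So the exponents in (a)(ii) and (b) cannot be lowered in general, and (b) settles the boundary case $p=2m-1$. In particular, for uniform noise a bounded first moment suffices for the standard $L^2$ rate.

### The correction to the truncation is necessary

The estimator in [BG] is defined with the restriction. Its bias is computed using the identity

$$
\sum_{j=0}^N\binom{j+m-1}{m-1}z^j=(1+z+\dots+z^N)^m ,
$$

which fails for $m\ge2$. The bias formula obtained there is the correct one for the product. We now show that, for the restriction, both parts of the theorem fail with the printed conditions on $N$, that is, with $\beta$ replaced by $0$.

Let $\epsilon$ be a sum of two independent uniform variables on $[-\frac12,\frac12]$. Then $\gamma=2$, $\Delta=(1-\delta_1)^2$ and $c_j=j+1$. The assumptions of [BG] hold with $\nu=5/2$. For the restriction,

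$$
\tau=-(N+2)\,\delta_{N+1}+(N+1)\,\delta_{N+2}.
$$

Take $p=6=2\nu+1$, $\alpha=21$ and $N=\lceil Q^{2/11}\rceil\asymp h^{-4}$. Both printed conditions on $N$ hold. Fix a smooth density $u$ supported in $[-\frac14,\frac14]$ with $u(0)>0$, and let

$$
f=(1-N^{-6})\,u+N^{-6}\,u(\cdot-N-1).
$$

These densities have uniformly bounded sixth moments. Their derivatives of each order are uniformly bounded in $L^2$ and $L^\infty$. Since $\gamma=2$, the moment bound also bounds the integrals in (F). Hence they belong to both classes of [BG, Theorem 1] for fixed, sufficiently large $A$ and $B$.

For $0\le x\le\frac14$ and $h<\frac12$,

$$
T(x)=-(N+2)N^{-6}\int K(v)\,u(x+hv)\,dv .
$$

The integral tends to $u(x)$ uniformly as $h\to0$. So $|T(0)|$ and $\|T\|_{L^2[0,1/4]}$ are both of order $N^{-5}\asymp h^{20}$, while $f_h-f=O(h^{21})$ by (6). By (5), both maximal risks are at least a constant times $h^{20}$, whereas the printed bound is $O(h^{21})$.

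One must therefore either use the product or enlarge $N$. The theorem above covers both choices.

### Sources of the ideas

The estimator and the product formula for its bias are from [BG]. One-sided inversion of the difference operator appears earlier in [GJ] and [DM]. Step 1 uses the classical logarithmic-derivative method for generating functions [W], familiar from the recurrence for the partition function. Inequality (9) is the weighted Cauchy–Schwarz step of Schur's test.
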